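\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sl}{\mathbb{S}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title{The threshold of contact process percolation\\ in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The contact process on $\Z^d$ has a survival threshold $\lambda_c$, and a threshold $\lambda_p$ above which the infected sites percolate under the upper invariant measure. Liggett and Steif asked whether $\lambda_c<\lambda_p$. For the nearest-neighbour process with total infection rate $\lambda$ we prove that $2d(\lambda_c-1)\to1$ and $2d(\lambda_p-1)\to\coth 1=1.313\ldots$ as $d\to\infty$. The answer is therefore yes in all sufficiently high dimensions. For the spread-out process of range $R$ we show that the limit theorem of R\'ath and Valesin holds uniformly in the dimension, and that $\lambda_c<\lambda_p$ for all but finitely many pairs $(d,R)$.
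\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Nearest-neighbour and spread-out contact processes}

We consider two transition kernels $P$ on $\Z^d$. For the \emph{nearest-neighbour} kernel, $P(x,\cdot)$ is uniform on the $2d$ neighbours of $x$. For the \emph{spread-out} kernel of range $R\ge1$, it is uniform on $x+\{-R,\dots,R\}^d$. In the contact process with infection rate $\lambda$, an infected site $x$ recovers at rate $1$ and infects $y$ at rate $\lambda P(x,y)$. We identify a configuration with its set of infected sites. The standard reference is \cite{Li99}.

The critical value $\lambda_c$ is the supremum of the rates at which the infection started from one site dies out almost surely. Started from $\Z^d$, the process converges in law to the \emph{upper invariant measure} $\mu=\mu_\lambda$, which is non-trivial when $\lambda>\lambda_c$. We write $\lambda_c(d)$ for the nearest-neighbour model and $\lambda_c(d,R)$ for the spread-out model. It is classical that
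\begin{equation}\label{classical}
1+\frac1{2d-1}\le\lambda_c(d)\le 1+\frac{1+o(1)}{d}.
\end{equation}
The lower bound is from \cite{Ha74} and the upper bound from \cite{HL81,Gr83}. See \cite{X18b} for a discussion of the gap between them.

\subsection{Percolation under the upper invariant measure}

Let $d\ge2$, and let $\mathrm{Perc}$ be the event that the infected set has an infinite component in the nearest-neighbour lattice. Put
\[
\lambda_p=\sup\{\lambda:\mu_\lambda(\mathrm{Perc})=0\},
\]
written $\lambda_p(d)$ or $\lambda_p(d,R)$ according to the model. Clearly $\lambda_c\le\lambda_p$. Liggett and Steif \cite{LS06} proved that $\lambda_p(d)<\infty$ and posed the following problem.

\begin{question}[\cite{LS06}]\label{q}
Is $\lambda_c(d)<\lambda_p(d)$ for $d\ge2$?
\end{question}

The two closest results concern other models. R\'ath and Valesin \cite{RV22} proved that for each fixed $d\geq 2$,
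\begin{equation}\label{RV}
\lim_{R\to\infty}\lambda_p(d,R)=\frac1{1-p_c(d)},
\end{equation}
where $p_c(d)$ is the threshold of Bernoulli site percolation. Since $\lambda_c(d,R)\to1$ by \cite{BDS89}, this gives $\lambda_c(d,R)<\lambda_p(d,R)$ for $R\ge R_0(d)$. They point out that their method does not reach the nearest-neighbour model, even in high dimensions. Fernley and Jacob \cite{FJ26} recently proved the strict inequality on regular trees, and they record Question~\ref{q} as open. To our knowledge it has not been answered in any dimension.

Our main result determines both thresholds to second order.

\begin{theorem}\label{thm_nn}
For the nearest-neighbour contact process, as $d\to\infty$,
\[
\lambda_c(d)=1+\frac1{2d}+O(d^{-2}),\qquad
\lambda_p(d)=1+\frac{\coth 1+o(1)}{2d}.
\]
\end{theorem}

The same method makes \eqref{RV} uniform in the dimension.

\begin{theorem}\label{thm_so}
For the spread-out contact process, as $d\to\infty$ and uniformly in $R\ge1$,
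\begin{equation}\label{so}
\lambda_c(d,R)\le1+O(3^{-d}),\qquad \lambda_p(d,R)=1+\frac{1+o(1)}{2d}.
\end{equation}
Consequently
\begin{equation}\label{unif}
\frac{1-1/\lambda_p(d,R)}{p_c(d)}\longrightarrow1\qquad\text{as }d+R\to\infty,\quad d\ge2.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
There is $d_0$ such that $\lambda_c(d)<\lambda_p(d)$ for all $d\ge d_0$. Moreover, $\lambda_c(d,R)<\lambda_p(d,R)$ for all but finitely many pairs with $d\ge2$ and $R\ge1$.
\end{corollary}

We do not settle Question~\ref{q} for $2\le d<d_0$. Our estimates of local correlations are perturbative in $1/d$, and we have not computed $d_0$. One ingredient, however, is effective in every transient dimension.

\begin{theorem}\label{thm_green}
Let $d\ge3$, let $P$ be either kernel, and let $g=\sum_{k\ge0}P^k(0,0)$. Then $\lambda_c\le(1+g)^2/4$.
\end{theorem}

For the nearest-neighbour model on $\Z^3$, where $g=1.5163\ldots$, this bounds the critical rate per edge by $0.264$. The bound of Xue \cite{X18a} is $0.34$.

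Liggett and Steif also asked whether $\mu_\lambda$ is dominated by product measures of arbitrarily small density when $\lambda$ is close to $\lambda_c$. This would have answered Question~\ref{q}. The Appendix shows that it is false for every $d\ge2$. Among other related results, van den Berg \cite{vdB11} proved that the transition at $\lambda_p(2)$ is sharp, and van der Hofstad and Sakai \cite{HS05} found the leading correction to $\lambda_c(d,R)$ for fixed $d>4$ and large $R$.

\subsection{Ideas and structure of proof}

The constant $\coth1$ has a simple heuristic explanation. At $\lambda=1+(1+a)/(2d)$ the density of infected sites is about $a/(2d)$. An infected site belongs to a connected family, made of the site that infected it, the sites it has infected, and so on, as long as these have not recovered. This family has mean size $(e^2-1)/2$. Each member has on average $a$ infected neighbours from other families. So the threshold should be at
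\[
a_*:=\frac2{e^2-1}=\coth1-1 .
\]

The errors in \eqref{classical} are larger than the effect we want to detect, so we first need a sharper survival bound. In Section~\ref{s_cap} we follow the strategy of Holley and Liggett \cite{HL78} and construct a superharmonic function of the infected set. Ours is the exponential of a random walk capacity. In Section~\ref{s_local} we compute the probability that a set of polylogarithmic size is infected, by comparison with coalescing random walks. One step there, a coupling with independent copies up to their first collision, is borrowed from \cite{RV22}.

On a tree, such estimates for segments can be summed over all paths, as in \cite{FJ26}. In $\Z^d$ a long path may fill a region densely, and we have no useful estimate for such paths. Section~\ref{s_crit} avoids them through a finite-size criterion in the spirit of Hammersley \cite{Ham57}. After each short piece of a path, we skip to the last site that shares an ancestor with that piece. Each skip costs only a power of $d$.

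Section~\ref{s_main} contains the proofs of Theorems~\ref{thm_nn} and~\ref{thm_so}. To produce percolation, we cut space into columns that carry independent contact processes. In each column we use a second moment count of paths, as in the work of Cox and Durrett \cite{CD83} and Kesten \cite{Ke90} on independent percolation.

\section{Basic notation}

We put $\ell=\lceil\log d\rceil$. All statements involving $\ell$ are made for sufficiently large $d$, and $o(1)$ refers to $d\to\infty$. Constants $c,C>0$ may depend on the fixed parameter $a$, but never on $d$ or $R$. We abbreviate $A\cup\{y\}$ and $A\setminus\{x\}$ to $A\cup y$ and $A\setminus x$.

\subsection{Geometry of the lattice}

Distances are measured in the $\ell^1$ norm, and $x\sim y$ means distance one. Let $\deg_A(x)$ be the number of neighbours of $x$ in $A$. A set $A$ is \emph{thin} if $\deg_A(x)\le12$ for all $x\in\Z^d$. Paths are self-avoiding nearest-neighbour paths. A path is \emph{induced} if its non-consecutive sites are never adjacent. A step of a path is a \emph{repeat} if it changes a coordinate that an earlier step has changed. We have
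\begin{equation}\label{repeat}
\deg_\gamma(x)\le j+2\quad\text{for all $x\in\Z^d$, if the path $\gamma$ has $j$ repeats.}
\end{equation}
Indeed, suppose that $\gamma$ visits the neighbours $x+f_1,\dots,x+f_k$ of $x$ in this order. For $1<i<k$, the coordinate of $f_i$ changes between visits $i-1$ and $i$, and again between visits $i$ and $i+1$. So there are at least $k-2$ repeats.

\subsection{Graphical construction}

Place recovery marks at rate $1$ on each site, and arrows from $x$ to $y$ at rate $\lambda P(x,y)$. We write $(x,s)\rightsquigarrow(y,t)$ if an infection path joins these two points. Let $\xi^A_t$ be the process started from $A$, let $\xi_t=\xi_t^{\Z^d}$, and put
\[
u_t(A)=\PP(A\subset\xi_t),\qquad\theta(t)=u_t(\{0\}),\qquad p_t=e^{t(P-I)}.
\]
We use the following standard facts. See \cite[Part I]{Li99} for the first three and \cite{BG91} for the last. The first two also hold for the process restricted to a subset of $\Z^d$.
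\begin{itemize}
\item[(G1)] The set of $x$ with an infection path from $(x,0)$ to time $t$ has the law of $\xi_t$. This law decreases stochastically to $\mu$. For finite $A$ we have $\mu(\xi\cap A=\emptyset)=\PP(\xi^A\text{ dies out})$.
\item[(G2)] Increasing events of the graphical construction are positively correlated. In particular, $\xi_t$ and $\mu$ are positively associated.
\item[(G3)] The process is dominated by a branching random walk. Hence $\PP(y\in\xi^{\{x\}}_t)\le e^{(\lambda-1)t}p_{\lambda t}(x,y)$. For $\lambda\ge1$, the size $|\xi_t^{\{x\}}|$ is dominated by a geometric variable on $\{1,2,\dots\}$ with mean $1+\lambda te^{(\lambda-1)t}$.
\item[(G4)] (BK inequality.) The probability that several increasing events are witnessed by mutually disjoint families of infection paths is at most the product of their probabilities.
\end{itemize}
For the nearest-neighbour model, applying the generator to the indicator of $\{A\subset\xi\}$ gives
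\begin{equation}\label{hier}
\frac{d}{dt}u_t(A)=-|A|u_t(A)+\frac\lambda{2d}\sum_{x\in A}\sum_{y\sim x}\big[u_t((A\setminus x)\cup y)-u_t(A\cup y)\big].
\end{equation}
Each bracket is non-negative.

\subsection{Random walk estimates}

For the nearest-neighbour kernel,
\begin{equation}\label{heat}
p_t(x,y)\le p_t(0,0)=h(t/d)^d\le e^{-t+t^2/(4d)},
\end{equation}
where $h(s)=e^{-s}\sum_{k\ge0}(s/2)^{2k}/(k!)^2$ is the return probability on $\Z$. The function $h$ is decreasing, $h(1)<1/2$ and $h(s)\le Cs^{-1/2}$. If $r$ is even and $k\ge r$, then
\begin{equation}\label{disc}
P^k(x,y)\le P^r(0,0)\le(r/2d)^{r/2},
\end{equation}
because the steps of a closed walk can be matched into opposite pairs.

The spread-out kernel is a product of $d$ copies of a kernel $q$ on $\Z$. For $j\ge1$ we have $q^j(0,0)\le\min\{1/3,Cj^{-1/2}\}$ uniformly in $R$, by the Kolmogorov--Rogozin inequality. Therefore
\begin{equation}\label{qsum}
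\sum_{j\ge0}q^j(0,0)^k\le1+C3^{-k}\qquad(k\ge3).
\end{equation}

\section{Survival via a capacity}\label{s_cap}

Let $Q$ be a symmetric non-negative matrix on a countable set $V$, with finitely many non-zero entries in each row and row sums at most $1+\delta$, where $0\le\delta<1$. Assume that $Q\psi=\psi$ for some $\psi:V\to(0,1]$, and that $G=\sum_{k\ge0}Q^k$ satisfies $G(x,x)\le g<\infty$ for all $x$. The Schur test gives $\|Q\|_{\ell^2\to\ell^2}\le1$, so $G$ is positive semidefinite. For finite $A\subset V$, define
\[
\Phi(A)=\max\big\{2\langle w,\psi\rangle-\langle w,(I+G)w\rangle:\ w=0\text{ outside }A\big\}.
\]

\begin{proposition}[Capacity bound]\label{p_cap}
Consider the contact process on $V$ with recovery rate $1$ and infection rates $\nu Q(x,y)$. If $b:=4(1-\delta)\nu/(1+g)^2>1$, then for all finite $A$,
\[
\PP(\xi^A\text{ dies out})\le b^{-2\Phi(A)}.
\]
\end{proposition}

Taking $Q=P$, $\psi=1$ and $\delta=0$ gives Theorem~\ref{thm_green}.

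\begin{proof}
Let $X$ be the transient Markov chain with kernel $Q(x,y)\psi(y)/\psi(x)$. Let $N$ be its number of visits to $A$, including time $0$. Put
\[
f(x)=\psi(x)\,\E_x[2^{-N}]\in[0,1],\qquad w=f\mathbf 1_A .
\]
Conditioning on the first step gives $Qf=2w$ on $A$. In the identity $1-2^{-N}=\sum_{j=1}^N2^{-j}$, attach the term $2^{-j}$ to the $j$th visit from the end. The Markov property then gives $\psi-f=Gw$. Thus $(I+G)w=\psi$ on $A$, and $w$ is the maximiser in $\Phi(A)$.

For $y\notin A$, use the test function $w+\frac{f(y)}{1+g}\mathbf 1_y$. For $x\in A$, use $w-w(x)\mathbf 1_x$. These give
\[
\Phi(A\cup y)-\Phi(A)\ge\frac{f(y)^2}{1+g},\qquad
\Phi(A)-\Phi(A\setminus x)\le(1+G(x,x))\,w(x)^2 .
\]
Both right-hand sides lie in $[0,1/2]$. For the second, this holds because $(1+G(x,x))w(x)\le\psi(x)\le1$ and $G(x,x)\ge1$.

Next, using $f(y)^2\ge4w(x)(f(y)-w(x))$, the identity $Qf=2w$ on $A$ and the symmetry of $Q$, we get
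\begin{align*}
\sum_{x\in A,\,y\notin A}Q(x,y)f(y)^2
&\ge4\sum_{x\in A}w(x)\sum_{y\in V}Q(x,y)\big(f(y)-w(x)\big)\\
&\qquad-4\sum_{x,y\in A}Q(x,y)\,w(x)\big(w(y)-w(x)\big)\\
&\ge4(1-\delta)\|w\|_2^2+2\sum_{x,y\in A}Q(x,y)\big(w(x)-w(y)\big)^2\\
&\ge4(1-\delta)\|w\|_2^2 .
\end{align*}
Let $F=b^{-2\Phi}$ and let $\mathcal L$ be the generator. For $s\in[0,1]$ we have $b^s-1\le(b-1)s$ and $1-b^{-s}\ge(1-1/b)s$. Hence
\[
\frac{\mathcal LF(A)}{F(A)}\le2(b-1)(1+g)\|w\|_2^2-\frac{2\nu(1-1/b)}{1+g}\,4(1-\delta)\|w\|_2^2=0 .
\]
So $F(\xi^A_t)$ is a bounded supermartingale. Since $F(\emptyset)=1$, the result follows.
\end{proof}

Let $L=\ell^3$. We define a \emph{column} and its \emph{central layer} by
\[
\Sl=\{x\in\Z^d:|x_1|,|x_2|<L\},\qquad\HH=\{x\in\Z^d:x_1=x_2=0\}.
\]
Let $\mu^\Sl$ be the upper invariant measure of the nearest-neighbour process restricted to $\Sl$, and let $u^\Sl(A)=\mu^\Sl(A\subset\xi)$.

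\begin{lemma}[Density from below]\label{l_col}
For the nearest-neighbour model, $\lambda_c(d)\le1+\frac1{2d}+Cd^{-2}$. If $a\in(0,1]$ is fixed and $\lambda=1+\frac{1+a}{2d}$, then
\[
u^\Sl(\{x\})\ge\frac{a-C\ell^{-6}}{2d}\qquad\text{for all }x\in\HH .
\]
\end{lemma}

\begin{proof}
Let $P_\Sl$ be the restriction of $P$ to $\Sl$. The function $\psi(x)=\cos\frac{\pi x_1}{2L}\cos\frac{\pi x_2}{2L}$ satisfies $P_\Sl\psi=\kappa\psi$, where
\[
\kappa=1-\tfrac2d\big(1-\cos\tfrac\pi{2L}\big)\ge1-C/(d\ell^6).
\]
Take $Q=P_\Sl/\kappa$, $\nu=\lambda\kappa$ and $1+\delta=1/\kappa$. Then
\[
G(x,x)=\kappa\int_0^\infty e^{s(P_\Sl-\kappa I)}(x,x)\,ds .
\]
By \eqref{heat}, the integrand is at most $e^{-\kappa s+s^2/(4d)}$. It is also at most $h(s/d)^{d-2}$. To see this, factorise the semigroup over the coordinates, and note that the first two factors are contractions on $\ell^2$.

For $s\le d$ we use the first bound, together with $e^{s^2/(4d)}\le1+\frac{s^2}{4d}+\frac{s^4}{d^2}e^{s/4}$. For $s>d$ we use the second, which contributes $O(d2^{-d})$. This yields
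\[
G(x,x)\le g:=1+\frac1{2d}+C(1-\kappa)+Cd^{-2}.
\]
The same computation with $\kappa=1$ applies to $\Z^d$, and Theorem~\ref{thm_green} then gives the bound on $\lambda_c(d)$.

In the column, $b=1+(a+O(\ell^{-6}))/(2d)$, and $\Phi(\{x\})\ge1/(1+g)$ for $x\in\HH$. By (G1) and Proposition~\ref{p_cap}, $u^\Sl(\{x\})\ge1-b^{-2/(1+g)}$, which proves the second claim.
\end{proof}

\section{The probability that a small set is infected}\label{s_local}

\subsection{Weights}

Let $a>0$. Given a finite set $A$, order it uniformly at random and put
\[
W_a(A)=(2d)^{-|A|}\,\E\prod_{x\in A}\big(a+\#\{y\in A:\ y\sim x,\ y\text{ comes after }x\}\big).
\]
Conditioning on the first element gives
\begin{equation}\label{rec}
|A|\,W_a(A)=\frac1{2d}\sum_{x\in A}\big(a+\deg_A(x)\big)\,W_a(A\setminus x).
\end{equation}
The weight is multiplicative over connected components, and $W_{a'}(A)\le(a'/a)^{|A|}W_a(A)$ for $a'\ge a$. Deleting $x$ removes one factor from the product and lowers at most $\deg_A(x)$ others by one. So for thin $A$ and $x\in A$,
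\begin{equation}\label{ratio}
\frac a{2d}\,W_a(A\setminus x)\le W_a(A)\le\frac Cd\,W_a(A\setminus x).
\end{equation}

All induced paths with $n$ sites have the same weight. We write it as $w_n=(2d)^{-n}N_n$, where $N_n=N_n(a)$ does not depend on $d$, and $N_0=1$.

\begin{lemma}[Weight of a path]\label{l_path}
Let $z_a=\frac12\log(1+2/a)$. Then $cz_a^{-n}\le N_n\le Cz_a^{-n}$. In particular, $N_n$ decays exponentially if $a<a_*$ and grows exponentially if $a>a_*$.
\end{lemma}

\begin{proof}
By \eqref{rec}, $nN_n=\sum_{i=1}^n(a+\mathbf 1_{i>1}+\mathbf 1_{i<n})N_{i-1}N_{n-i}$. So $U(z)=\sum_nN_nz^n$ solves $U'=aU^2+2U(U-1)$ with $U(0)=1$, and
\[
U(z)=\frac2{a+2-ae^{2z}} .
\]
The unique pole of smallest modulus is $z_a$, and it is simple. Finally, $z_a=1$ exactly when $a=a_*$.
\end{proof}

\subsection{Upper bound}

\begin{proposition}[Local upper bound]\label{p_up}
Let $1\le\lambda\le1+1/d$ and $d\le s\le d\ell^{12}$, and suppose that $\theta(s)\le a/(2d)$. If $A$ is thin and $|A|\le3\ell^5$, then
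\[
u_{2s}(A)\le(1+o(1))\times
\begin{cases}
W_a(A)&\text{in the nearest-neighbour model,}\\
(a/2d)^{|A|}&\text{in the spread-out model.}
\end{cases}
\]
The error is uniform in $\lambda$, $s$, $A$ and $R$, and in $a$ ranging over a compact subset of $(0,\infty)$.
\end{proposition}

Let $(A_t)$ be the set of positions of coalescing rate-one simple random walks started from $A$. By convention, a particle that jumps onto an occupied site is removed. We first derive the proposition from the following lemma, which holds with the same uniformity.

\begin{lemma}[Coalescing walks]\label{l_coal}
If $A$ is thin, $|A|\le3\ell^5$ and $t\le2\ell^{15}$, then $\E[(a/2d)^{|A_t|}]\le(1+o(1))W_a(A)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p_up}]
Let $|B|\le3\ell^5$. The processes $\xi^{\{x\}}$, $x\in B$, evolve as independent copies until one of them sends an arrow to a site occupied by another. By (G1) and (G3),
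\begin{equation}\label{coll}
u_s(B)\le\theta(s)^{|B|}+\sum_{x,y\in B,\ x\ne y}\lambda\int_0^se^{2(\lambda-1)t}(Pp_{2\lambda t})(x,y)\,dt .
\end{equation}
Here $e^{2(\lambda-1)t}\le e^{2\ell^{12}}$. We also note that
\begin{equation}\label{low}
W_a(A)\ge(a/2d)^{|A|}\ge e^{-C\ell^6}.
\end{equation}
In the spread-out model $(Pp_{2\lambda t})(x,y)\le3^{-d}$. So \eqref{coll} with $B=A$, \eqref{low} and $u_{2s}\le u_s$ finish the proof in that case.

Now consider the nearest-neighbour model. Let $r=2\ell^{13}$, and call $B$ \emph{separated} if its points are at mutual distances greater than $r$. For such $B$, \eqref{disc} and \eqref{coll} give
\[
u_s(B)\le(a/2d)^{|B|}+e^{-\ell^{12}}.
\]
Dropping the terms $-u_t(A\cup y)$ from \eqref{hier} leaves
\[
\tfrac d{dt}u_t(A)\le\lambda\,\mathcal Cu_t(A)+(\lambda-1)|A|\,u_t(A),
\]
where $\mathcal C$ is the generator of the coalescing walks. Take $t=\ell^{15}\le s$. The Feynman--Kac formula gives
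\[
u_{2s}(A)\le u_{s+t}(A)\le e^{(\lambda-1)t|A|}\,\E[u_s(A_{\lambda t})],
\]
and the prefactor is $1+o(1)$. Each particle follows its own independent walk until it is removed. So by \eqref{heat}, $A_{\lambda t}$ fails to be separated with probability at most
\[
|A|^2(2d+1)^rp_{2\lambda t}(0,0)\le e^{-\ell^{12}}.
\]
Therefore $u_{2s}(A)\le(1+o(1))\big(\E[(a/2d)^{|A_{\lambda t}|}]+2e^{-\ell^{12}}\big)$. Lemma~\ref{l_coal} and \eqref{low} complete the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l_coal}]
A particle is \emph{resting} until its first jump and \emph{moving} afterwards. A merger is \emph{simple} if both particles were resting just before it, and \emph{irregular} otherwise. A jump to a vacant site is \emph{bad} if it lowers the distance from the jumping particle to some other particle from $3$ to $2$, or from $2$ to $1$. A particle is \emph{clean} as long as it has made no bad jump. Let $m_1$ be the number of bad jumps so far, and $m_2$ the number of irregular mergers.

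\smallskip\noindent\emph{Step 1: every site $v$ always has at most $15$ clean particles among its neighbours.}
At most $12$ of them are resting, since $A$ is thin. List the moving ones as $\pi_1,\pi_2,\dots$ in the order of their last jumps. Let $i\ge3$, and let the last jump of $\pi_i$ be from $z$ to $z'\sim v$. At that time $\pi_1$ and $\pi_2$ were already at their present positions.

If $z\ne v$, then $z$ and $v$ have at most two common neighbours, one of which is $z'$. So one of $\pi_1,\pi_2$ is at distance $3$ from $z$ and at distance $2$ from $z'$, and the jump is bad. Hence $z=v$. The particle $\pi_i$ cannot have jumped to $v$ after the last jump of $\pi_1$, because that jump would be bad too. So $\pi_i$ occupied $v$ at the time of the last jump of $\pi_1$. This is true of at most one particle, so the list has at most three entries.

\smallskip\noindent\emph{Step 2: $m_2\le16m_1$.}
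At most $m_1$ of the removed particles are not clean. Suppose that a clean particle $\pi$ is removed in an irregular merger with $\pi'$. Consider the most recent earlier jump made by either of them. It made them adjacent, so it was bad, and so it was made by $\pi'$. At that moment $\pi$ was a clean neighbour of the landing site. By Step 1, each bad jump accounts for at most $15$ mergers in this way.

\smallskip\noindent\emph{Step 3: a supermartingale.}
Let $S=S_t$ be the set of resting particles, let $\Lambda=d^{1/17}$, and define
\[
V_t=W_a(S_t)\,(a/2d)^{|A_t|-|S_t|}\,\Lambda^{16m_1-m_2}.
\]
Then $V_0=W_a(A)$, and $V_t\ge(a/2d)^{|A_t|}$ by \eqref{ratio} and Step 2. For $x\in S$, put $c_x=W_a(S\setminus x)/W_a(S)\le2d/a$.

The particle at $x$ is removed in a simple merger at rate $\deg_S(x)/(2d)$, which multiplies $V$ by $c_x$. It jumps to a vacant site at a rate $r_x\in[1-|A|/(2d),1]$, which multiplies $V$ by $c_xa/(2d)\le1$ if we ignore the change in $m_1$. By \eqref{rec}, these transitions contribute to the relative drift of $V$ at most
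\[
\sum_{x\in S}\Big(\frac{a+\deg_S(x)}{2d}\,c_x-r_x\Big)=|S|-\sum_{x\in S}r_x\le\frac{|A|^2}{2d}.
\]
Bad jumps occur at total rate at most $3|A|^2/(2d)$ and multiply $V$ by at most $\Lambda^{16}$. Irregular mergers occur at rate at most $|A|^2/(2d)$ and multiply $V$ by at most $2d/(a\Lambda)$. All other jumps leave $V$ unchanged.

The relative drift is thus at most $C|A|^2d^{-1/17}$, and
\[
\E V_t\le\exp\big(Ct|A|^2d^{-1/17}\big)V_0=(1+o(1))W_a(A).\qedhere
\]
\end{proof}

\subsection{Density and lower bound}

\begin{lemma}[Density from above]\label{l_dens}
For either kernel and $\lambda\ge1$, we have $\theta(t)\le\lambda-1+1/t$. In the nearest-neighbour model with $\lambda=1+\frac{1+a}{2d}$, $a\in(0,1]$ and $4d\le T\le d\ell^{12}$,
\[
\theta(T)\le\frac a{2d}+\frac C{\sqrt{dT}} .
\]
\end{lemma}

\begin{proof}
By (G2), $\theta'\le-\theta+\lambda\theta(1-\theta)\le(\lambda-1)\theta-\theta^2$. The function $\lambda-1+1/t$ is a supersolution, which proves the first claim.

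In the second setting we therefore have $\theta(d)\le2/d$. Proposition~\ref{p_up} gives $u_t(B)\le Cd^{-|B|}$ for $t\ge2d$ and $|B|\le3$. Let $\theta_2(t)=u_t(\{x,y\})$ for $x\sim y$. For $t\ge2d$, \eqref{hier} and (G2) yield $\theta'=(\lambda-1)\theta-\lambda\theta_2$ and
\begin{align*}
\theta_2'&=-2\theta_2+\frac\lambda d(\theta-\theta_2)+\frac\lambda d\sum_{z\sim x,\,z\ne y}\big[u_t(\{y,z\})-u_t(\{x,y,z\})\big]\\
&\ge-2\theta_2+\frac\theta d+2\theta^2-Cd^{-3}.
\end{align*}
So $H=\theta-\frac\lambda2\theta_2$ satisfies
\[
H'\le\theta\Big(\frac a{2d}-\theta\Big)+Cd^{-3},\qquad0\le H\le\frac2d .
\]
There is a time $t\in[T/2,T]$ with $H'(t)\ge-4/(dT)$. At that time $\theta(\theta-\frac a{2d})\le C/(dT)$. The claim follows because $\theta$ is non-increasing.
\end{proof}

\begin{proposition}[Stationary probabilities]\label{p_stat}
In the nearest-neighbour model, fix $a\in(0,1]$ and let $\lambda=1+\frac{1+a}{2d}$. The following bounds hold uniformly in $A$.
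\begin{enumerate}
\item[(i)] If $A\subset\Sl$ is thin and $|A|\le3\ell^5$, then $u^\Sl(A)\le(1+o(1))W_a(A)$.
\item[(ii)] If $A\subset\HH$, $|A|\le\ell^5$ and $\deg_A\le2$ on $\Z^d$, then $u^\Sl(A)\ge(1-o(1))W_a(A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $s=d\ell^{12}$. Lemma~\ref{l_dens} gives $\theta(s)\le a'/(2d)$ with $a'=a+C\ell^{-6}$. By Proposition~\ref{p_up},
\[
u^\Sl(A)\le u_{2s}(A)\le(1+o(1))(a'/a)^{|A|}W_a(A),
\]
and (i) follows.

For (ii), write the stationary form of \eqref{hier} in the column, and keep only the brackets with $y\in\HH$. If $y\in A$, the bracket equals $u^\Sl(A\setminus x)-u^\Sl(A)$. Each $x\in A$ also has at least $2d-6$ neighbours $y\in\HH\setminus A$. For these, (G2) and Lemma~\ref{l_col} bound the bracket from below by
\[
\frac{a-C\ell^{-6}}{2d}\,u^\Sl(A\setminus x)-u^\Sl(A\cup y).
\]
By (i) and \eqref{ratio}, $u^\Sl(A)\le2W_a(A)$ and $u^\Sl(A\cup y)\le CW_a(A)/d$. Altogether,
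\[
|A|\,u^\Sl(A)\ge\frac{1-C_1\ell^{-6}}{2d}\sum_{x\in A}\big(a+\deg_A(x)\big)u^\Sl(A\setminus x)-\frac Cd|A|\,W_a(A).
\]
Comparing with \eqref{rec}, induction on $|A|\le\ell^5$ gives $u^\Sl(A)\ge(1-2C_1\ell^{-6})^{|A|}W_a(A)$. In the induction step the last term is absorbed, because the factor $(1-2C_1\ell^{-6})^{|A|}$ stays above $1/2$ and $1/d=o(\ell^{-6})$.
\end{proof}

\section{A finite-size criterion}\label{s_crit}

Fix $T<\infty$, and write $x\to z$ for $(x,0)\rightsquigarrow(z,T)$. Call $x$ \emph{open} if $x\to z$ for some $z$. By (G1), the law of the open set dominates $\mu$. Let
\[
Y_x=\#\{y:\ x\to z\text{ and }y\to z\text{ for some }z\}.
\]
Let $\Pi$ be a finite family of induced paths from the origin, such that every infinite induced path from the origin has an initial segment in $\Pi$. Put
\[
\varphi=2d\sum_{\gamma\in\Pi}\sum_{x\in\gamma}\E[Y_x;\ \text{all sites of $\gamma$ are open}].
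\]

\begin{proposition}[Criterion for non-percolation]\label{p_crit}
For either kernel and any $d\ge2$, if $\varphi<1$, then $\mu(\mathrm{Perc})=0$.
\end{proposition}

The next lemma controls the factor $Y_x$. It shows in particular that $Y_x$ is finite almost surely.

\begin{lemma}[Moments of $Y_x$]\label{l_mom}
For $\lambda\ge1$ and $m\in\mathbb N$, we have $\|Y_x\|_m\le8m^2(1+\lambda Te^{(\lambda-1)T})^2$.
\end{lemma}

\begin{proof}
Let $U_x=\#\{z:x\to z\}$ and $U'_z=\#\{y:y\to z\}$. Both have the law of $|\xi_T^{\{0\}}|$. Since $Y_x\le\sum_{z:\,x\to z}U'_z$, Jensen's inequality gives
\[
Y_x^m\le U_x^{m-1}\sum_{z:\,x\to z}(U_z')^m\le\sum_{z:\,x\to z}\big(U_x^{2m-1}+(U'_z)^{2m-1}\big).
\]
By translation invariance, the right-hand side has mean $2\E[U_0^{2m}]$. A geometric variable with mean $\rho$ has $k$th moment at most $k!\rho^k$. Now apply (G3).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p_crit}]
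Suppose that the open cluster of the origin is infinite. A geodesic ray in this cluster is an infinite induced open path $v_1=0,v_2,\dots$. Choose infection paths from $(v_1,0),(v_2,0),\dots$ to time $T$, one after another, so that a path that meets an earlier one follows it from then on. Any two chosen paths are then disjoint or have the same endpoint. Call two sites of the ray \emph{related} in the second case. Each site has finitely many relatives, counting itself.

Let $\gamma_1\in\Pi$ be an initial segment of the ray. Let $y_1$ be the last site of the ray that is related to a site of $\gamma_1$. The chosen paths of all sites after $y_1$ are disjoint from those of $\gamma_1\cup y_1$. Repeat the construction from the site that follows $y_1$, using translates of the members of $\Pi$. This produces $(\gamma_1,y_1),(\gamma_2,y_2),\dots$, where $\gamma_{i+1}$ starts at a neighbour of $y_i$.

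Let $E(\gamma,y)$ be the event that $\gamma$ is open, and that $x\to z$ and $y\to z$ for some $x\in\gamma$ and some $z$. It is increasing, and
\[
\sum_y\PP(E(\gamma,y))\le\sum_{x\in\gamma}\E[Y_x;\ \gamma\text{ is open}].
\]
The events $E(\gamma_i,y_i)$ are witnessed by mutually disjoint families of infection paths. Apply (G4) to the first $k$ of them, and sum over all possible values of the pairs. The probability that the origin lies in an infinite open cluster is then at most $\varphi^k$, for every $k$.
\end{proof}

\section{Proof of the main results}\label{s_main}

\subsection{Lower bound on the percolation threshold}

\begin{proposition}[Subcritical behaviour]\label{p_sub}
For large $d$, we have $\mu_\lambda(\mathrm{Perc})=0$ in each of the following cases:
\begin{enumerate}
\item[(i)] the nearest-neighbour model with $\lambda=1+\frac{1+a}{2d}$, where $a\in(0,a_*)$ is fixed;
\item[(ii)] the spread-out model with any $R\geq 1$ and $\lambda=1+\frac a{2d}$, where $a\in(0,1)$ is fixed.
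\end{enumerate}
\end{proposition}

\begin{proof}
Fix $a'>a$, with $a'<a_*$ in case (i) and $a'<1$ in case (ii). In this proof, $N_k$ stands for $N_k(a')$ in case (i) and for $(a')^k$ in case (ii). In both cases $N_k\le Ce^{-ck}$. Let $T=d\ell$ and $n=\ell^2$. By Lemma~\ref{l_dens}, $\theta(T/2)\le a'/(2d)$.

Let $\Pi$ consist of the induced paths from the origin that either have $n$ sites and fewer than $10$ repeats, or have at most $n$ sites and exactly $10$ repeats. Every infinite induced path from the origin has an initial segment in $\Pi$. The members of $\Pi$ are thin, by \eqref{repeat}. So by Proposition~\ref{p_up}, a member $\gamma$ with $k$ sites is open with probability at most $2(2d)^{-k}N_k$.

Apply H\"older's inequality with exponent $m=\ell^3$. We have $(2d)^{-k}N_k\ge e^{-C\ell^3}$, and Lemma~\ref{l_mom} gives $\|Y_x\|_m\le d^5$. Hence
\[
\E[Y_x;\ \gamma\text{ is open}]\le\big(2(2d)^{-k}N_k\big)^{1-1/m}\|Y_x\|_m\le Cd^5(2d)^{-k}N_k .
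\]
The number of paths from the origin with $k$ sites and $10$ repeats is at most $k^{10}(2k)^{10}(2d)^{k-11}$. Therefore
\[
\varphi\le Cnd^6\Big(N_n+(2d)^{-11}\sum_{k\ge1}(2k^2)^{10}N_k\Big)\le C\ell^2d^6\big(e^{-c\ell^2}+d^{-11}\big).
\]
This tends to zero, and Proposition~\ref{p_crit} applies.
\end{proof}

\subsection{Upper bound in the nearest-neighbour model}

\begin{proposition}[Supercritical behaviour]\label{p_sup}
Fix $a\in(a_*,1]$ and let $\lambda=1+\frac{1+a}{2d}$. Then $\mu_\lambda(\mathrm{Perc})>0$ for large $d$.
\end{proposition}

Put $n=\ell^5$ and $M=d^7$. For $z\in\Z_+^2$, let $\Sl_z$ and $\HH_z$ be the translates of $\Sl$ and $\HH$ by $2L(z_1e_1+z_2e_2)$. The columns $\Sl_z$ are disjoint. Let $\zeta$ be the union of independent samples from their upper invariant measures. By monotonicity, the law of $\zeta$ is dominated by $\mu$.

Run the contact process on $\Z^d$ from $\zeta$ for time $1/d$, using an independent graphical construction, and call the result $\zeta'$. Since $\mu$ is invariant, it also dominates the law of $\zeta'$. A site of $\HH_z$ is \emph{good} if it belongs to $\zeta$ and has no recovery mark in $[0,1/d]$. Good sites belong to $\zeta'$.

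\begin{lemma}[Growth in one layer]\label{l_layer}
Let $\Sigma\subset\HH$ with $|\Sigma|=M$. With probability $1-o(1)$, uniformly in $\Sigma$, at least $e^{cn}$ sites are endpoints of paths of good sites in $\HH$ that start in $\Sigma$.
\end{lemma}

We show first how the lemma implies the proposition.

\begin{proof}[Proof of Proposition~\ref{p_sup}]
Split $[0,1/d]$ into $2L$ equal intervals. For $x\in\HH_z$ and $i\in\{1,2\}$, say that the \emph{bridge} $(x,i)$ is present if the following holds for each $1\le j<2L$. The site $x+je_i$ has no recovery mark in $[0,1/d]$, and it receives an arrow from $x+(j-1)e_i$ during the $j$th interval.

Each bridge is present with probability at least $d^{-5L}\ge e^{-5\ell^4}$. Bridges are independent of each other and of the set of good sites. If $x$ is good and $(x,i)$ is present, then $\zeta'$ contains a path from $x$ to a neighbour of $x+2Le_i\in\HH_{z+e_i}$.

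Given a seed set $\Sigma\subset\HH_z$ of size $M$, call $z$ \emph{successful} if, for both $i=1$ and $i=2$, at least $M$ of the endpoints $x$ in Lemma~\ref{l_layer} have the bridge $(x,i)$ present. In that case, $M$ of the sites $x+2Le_i$, chosen by a fixed rule, form a seed set for $z+e_i$. Since $e^{c\ell^5-5\ell^4}/M\to\infty$, success has probability $1-o(1)$, uniformly in $\Sigma$.

Start with any seed set at $z=0$, and proceed in order of increasing $z_1+z_2$. A point that receives two seed sets uses the first. The success of $z$ depends only on its seed set, on $\zeta\cap\Sl_z$, on the marks in $\HH_z$ and on the bridges leaving $\HH_z$. Apart from the seed set, these are independent of everything examined before.

The set of successful points therefore dominates the cluster of the origin in oriented site percolation on $\Z_+^2$ with parameter $1-o(1)$. It is infinite with positive probability. On that event, infinitely many sites are connected in $\zeta'$ to the finite initial seed set.
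\end{proof}

\begin{proof}[Proof of Lemma~\ref{l_layer}]
Let $\Gamma$ be the set of paths in $\HH$ that start in $\Sigma$, have $n$ sites and have no repeats. These paths are induced, and each $\gamma\in\Gamma$ has $\deg_\gamma\le2$ on $\Z^d$ by \eqref{repeat}. Let $Z$ be the number of them that consist of good sites, and put
\[
\bar Z=|\Gamma|w_n=(1-o(1))MN_n/(2d).
\]
By Proposition~\ref{p_stat}, $\E Z=(1+o(1))\bar Z$. By the same proposition, two paths $\gamma,\gamma'\in\Gamma$ are both good with probability at most $(1+o(1))W_a(\gamma\cup\gamma')$.

Say that $\gamma'$ \emph{touches} $\gamma$ if one of its sites is within distance $1$ of $\gamma$. If it does not, then $W_a(\gamma\cup\gamma')=w_n^2$. If it does, let $i\le j$ be the first and last indices of such sites, and let $\sigma=(\gamma'_i,\dots,\gamma'_j)$. By \eqref{ratio} and multiplicativity,
\begin{equation}\label{split}
W_a(\gamma\cup\gamma')\le w_n\,w_{i-1}\,w_{n-j}\,(C/d)^{|\sigma\setminus\gamma|}.
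\end{equation}
We claim that for fixed $\gamma$,
\begin{equation}\label{middle}
\sum_\sigma(C/d)^{|\sigma\setminus\gamma|}\le d^4,
\end{equation}
where $\sigma$ runs over the paths with no repeats, at most $n$ sites, and both ends within distance $1$ of $\gamma$.

To prove this, we count the paths $\sigma$ with $|\sigma\setminus\gamma|=k$.
\begin{itemize}
\item The length, the first site and the indices of the sites outside $\gamma$ can be chosen in at most $n\cdot n(2d+1)\cdot n^k$ ways.
\item Since $\sigma$ has no repeats and its ends are near $\gamma$, at most two of its steps use coordinates not used by $\gamma$. These steps can be chosen in at most $(2dn+1)^2$ ways.
\item Any other step to a site outside $\gamma$ can be chosen in at most $2n$ ways.
\item A step to a site of $\gamma$ can be chosen in at most two ways, and in at most one way if the preceding two sites lie on $\gamma$. The sites of $\sigma$ on $\gamma$ form at most $k+1$ runs, so these steps contribute at most $4^{k+1}$.
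\end{itemize}
The count is thus at most $Cn^4d^3(8n^2)^k$, and \eqref{middle} follows by summing over $k$.

Given $\sigma$, the parts of $\gamma'$ before and after it can be chosen in at most $(2d)^{i-1}$ and $(2d)^{n-j}$ ways. Since $a>a_*$, Lemma~\ref{l_path} gives $N_{i-1}N_{n-j}\le CN_n$. So the touching pairs have total weight at most
\[
|\Gamma|w_nd^4\sum_{i\le j}N_{i-1}N_{n-j}\le\bar Zd^5N_n\le3\bar Z^2/d .
\]
Hence $\E Z^2\le(1+o(1))\bar Z^2$, and $Z\ge\bar Z/2$ with probability $1-o(1)$.

Let $Z_2$ be the number of ordered pairs of good paths in $\Gamma$ with the same last site. Such pairs touch, with $j=n$. Given $\sigma$, the initial part of $\gamma'$ is determined by its starting point in $\Sigma$ and the order of its steps. This leaves at most $M(i-1)!$ choices. As $w_{i-1}\le(C/d)^{i-1}$, \eqref{split} and \eqref{middle} give
\[
\E Z_2\le2|\Gamma|w_nd^4M\sum_{i=1}^n(i-1)!\,(C/d)^{i-1}\le4d^{11}\bar Z .
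\]
So $Z_2\le d^{12}\bar Z$ with probability $1-o(1)$. By the Cauchy--Schwarz inequality, the number of distinct last sites of good paths is then at least $Z^2/Z_2\ge\bar Z/(4d^{12})\ge e^{cn}$.
\end{proof}

\subsection{Upper bound in the spread-out model}

We need three published results.
\begin{itemize}
\item The upper invariant measure of the contact process on a graph is \emph{downward FKG}: it remains positively associated when conditioned to vanish on a finite set \cite{BHK06}.
\item A translation invariant, downward FKG measure on $\{0,1\}^{\Z^m}$ dominates the product measure of density $p$, provided that every cube $A$ is empty with probability at most $(1-p)^{|A|}$. This is \cite[Theorem 4.1]{LS06}. It is written there for $m=2$, and as noted there, the proof extends to every $m$.
\item $2d\,p_c(d)\to1$ as $d\to\infty$ \cite{Ke90}.
\end{itemize}

\begin{proposition}[Supercritical behaviour, spread-out model]\label{p_sup2}
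Fix $a>1$ and let $\lambda=1+\frac a{2d}$. For large $d$ and all $R\ge1$, we have $\mu_\lambda(\mathrm{Perc})>0$.
\end{proposition}

\begin{proof}
Let $k=\lceil\sqrt d\,\rceil$ and $\mathbb L=\{x:x_1=\dots=x_k=0\}$. We apply Proposition~\ref{p_cap} with $Q=P$ and $\psi=1$. By \eqref{qsum}, for $x\in\mathbb L$,
\[
G(x,x)\le g:=\sum_{y\in\mathbb L}G(x,y)=\sum_{j\ge0}q^j(0,0)^k\le1+C3^{-k}.
\]
For finite $A\subset\mathbb L$, the test function $\mathbf 1_A/(1+g)$ shows that $\Phi(A)\ge|A|/(1+g)$. Therefore $\mu(\xi\cap A=\emptyset)\le(1-p)^{|A|}$, where
\[
p=1-\Big(\frac{4\lambda}{(1+g)^2}\Big)^{-2/(1+g)}=\frac{a+o(1)}{2d}.
\]
So the restriction of $\mu$ to $\mathbb L\cong\Z^{d-k}$ dominates the product measure of density $p$. For large $d$ we have $p>p_c(d-k)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm_nn}]
The expansion of $\lambda_c(d)$ follows from Lemma~\ref{l_col} and the lower bound in \eqref{classical}. Since $\mu_\lambda$ increases with $\lambda$, Propositions~\ref{p_sub}(i) and~\ref{p_sup} give $2d(\lambda_p(d)-1)\to1+a_*=\coth1$.
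\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_so} and Corollary~\ref{cor}]
The bound on $\lambda_c(d,R)$ follows from Theorem~\ref{thm_green} and \eqref{qsum}. Propositions~\ref{p_sub}(ii) and~\ref{p_sup2} give the rest of \eqref{so}.

Fix $\varepsilon>0$. By \eqref{so} and $2d\,p_c(d)\to1$, the ratio in \eqref{unif} is within $\varepsilon$ of $1$ for all $R$, once $d$ is large enough. In each of the finitely many remaining dimensions, this holds for large $R$ by \eqref{RV}. This proves \eqref{unif}. The same division into cases gives the second part of the corollary. The first part follows from Theorem~\ref{thm_nn}, since $\coth1>1$.
\end{proof}

\section{Appendix: no domination by sparse product measures}

\begin{proposition}
For each $d\ge2$ there is $p_0>0$ with the following property. For every $\lambda>\lambda_c(d)$, the nearest-neighbour measure $\mu_\lambda$ is not dominated by any product measure of density $p<p_0$.
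\end{proposition}

\begin{proof}
If $x=y$ or $x\sim y$, then $(x,t)\rightsquigarrow(y,t+1)$ has probability at least $\varepsilon=e^{-2}(1-e^{-1/(2d)})$, for all $\lambda\ge1$. Let $B=\{0,\dots,2^k-1\}^d$ and $B_j=B\cap2^j\Z^d$, so that $B_k=\{0\}$. Each point of $B_j$ is within distance $d2^j$ of $B_{j+1}$.

Take consecutive time windows of lengths $d2^j$, for $0\le j<k$. In window $j$, require an infection path from every point of $B_j$ to $B_{j+1}$, along a prescribed route with at most one prescribed step per unit of time. The number of unit-time events involved is at most
\[
\sum_{j\ge0}|B|\,2^{-jd}\,d2^j\le2d|B| .
\]
By (G2), they all occur with probability at least $\varepsilon^{2d|B|}$. Independently, the infection from the origin at the end of the last window survives, with probability $\rho>0$ not depending on $k$. By (G1), $\mu_\lambda(B\subset\xi)\ge\rho\,\varepsilon^{2d|B|}$. Letting $k\to\infty$ proves the claim with $p_0=\varepsilon^{2d}$.
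\end{proof}

\end{document}
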